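\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[2D Euler: rotating solutions near Taylor--Couette]{A short construction of time periodic solutions\\ for the 2D Euler equation near Taylor--Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro and Lear proved that the Taylor--Couette flow in an annulus is a limit of smooth, non-radial, time periodic solutions of the 2D Euler equation, in the $H^s$ norm of the vorticity with $s<3/2$. We give a short, self-contained proof of this theorem and of its precise form, which describes the bifurcating branches. A single unknown encodes both the stream function and the level curves of the vorticity. It solves an explicit differential equation with a symmetric linearization, and the spectral analysis reduces to one Rayleigh quotient on an interval.
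\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\subsection{Motivation and background}
Shear flows and circular flows are the simplest equilibria of an ideal planar fluid. The dynamics around them depends strongly on the norm in which perturbations of the vorticity are measured. Small Gevrey perturbations of the Couette flow relax to a shear flow \cite{BM}, whereas every $H^s$ neighborhood of it with $s<3/2$ contains non-shear steady states \cite{LZ} and traveling waves \cite{CL0}. Castro and Lear \cite{CL} established the circular counterpart of the last result. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{The Taylor--Couette flow}
Let $0<r_1<r_2$. We identify the annulus $\{r_1\le|x|\le r_2\}$ with $\PP=[r_1,r_2]\times\T$ through polar coordinates, and write the velocity as $(u^r,u^\theta)=(r^{-1}\p_\theta\psi,-\p_r\psi)$. The Euler equation is
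\begin{equation}\label{euler}
\p_t\omega+\frac1r\big(\p_\theta\psi\,\p_r\omega-\p_r\psi\,\p_\theta\omega\big)=0,\qquad
-\Delta\psi=\omega,\qquad \psi|_{r=r_1}=0,\quad \psi|_{r=r_2}=\gamma,
\end{equation}
where $\Delta=\p_r^2+r^{-1}\p_r+r^{-2}\p_\theta^2$. The Taylor--Couette flow $u^\theta=Ar+B/r$ has vorticity $2A$ and angular velocity $A+B/r^2$. Throughout, $A\in\R$ and $B\neq0$ are fixed, and $\gamma$ takes the value that corresponds to this flow:
\[
\gamma=-\frac A2(r_2^2-r_1^2)-B\log\frac{r_2}{r_1}.
\]

\subsection{Main result}
We begin with the short form of the theorem, which is \cite[Theorem 1.1]{CL}.

\begin{theorem}\label{thm:basic}
There is $\lambda_0\neq0$ with the following property. For every $0\le s<3/2$ and $0<\delta<|\lambda_0|/2$, system \eqref{euler} has a $C^\infty$ solution $\omega(r,\theta-\lambda t)$ such that $\p_\theta\omega\not\equiv0$ and:
\begin{itemize}
\item its distance to the Taylor--Couette flow satisfies $\|\omega-2A\|_{H^s}\le\delta$ at all times;
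\item its frequency satisfies $|\lambda-\lambda_0|\le\delta$.
\end{itemize}
\end{theorem}

In particular the solution is time periodic and not steady, and $|\lambda|$ stays bounded above and below as $\delta\to0$. Theorem \ref{thm:basic} is a consequence of Theorems \ref{thm:branch}, \ref{thm:distance} and \ref{thm:smooth}, which recover the detailed statements of \cite[Section 10]{CL}.

\subsection{Steady and time periodic solutions in the literature}
The closest work is \cite{CL}. From it we take the statement, the trapezoidal vorticity profile, the description of solutions by their level curves (see also \cite{CCG,CL0}), and the use of the Crandall--Rabinowitz theorem with the frequency as parameter. None of its lemmas is used.

Lin and Zeng \cite{LZ} found the exponent $3/2$. We borrow their observation that a thin layer of vorticity gradient contributes an approximate Dirac mass to the potential of the Rayleigh equation. Lin, Wei, Zhang and Zhu \cite{LWZZ} bifurcate traveling waves from isolated real eigenvalues in a channel with Coriolis force. Their speeds lie outside the range of the flow, and they have to modify the flow when the zero Fourier mode is degenerate. For the Couette flow in the infinite channel, Guo, Luo and Qin \cite{GLQ} recently obtained traveling waves below the same threshold by a variational method. Other rotating solutions with non-constant vorticity are constructed in \cite{GHS,EFR}.

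\subsection{Tools and ideas behind the proof}
In \cite{CL} the unknown is the displacement of the level curves. The functional then contains the solution of a Poisson problem with a moving source, and its differentiability is proved by direct estimates. The linearization is a pair of coupled integral equations. Its kernel is built from an asymptotic expansion and a contraction argument, and its adjoint is analyzed separately. Three observations replace these steps.

\begin{enumerate}
\item We flatten the level curves near the support of $\nabla\omega$, and express both their displacement and the flattened stream function through one function $v$; see \eqref{ansatz}. The transport equation then holds identically. What remains is the Poisson equation, which is rational in the derivatives of these functions, so its smoothness is immediate.
\item In terms of $v$ the linearization is the Laplacian plus a radial potential that acts only on the non-zero Fourier modes. It is symmetric, and the zero mode is automatically non-degenerate.
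\item The bifurcation point is located by the intermediate value theorem, applied to the maximum of a Rayleigh quotient. Maximality excludes the higher modes, and transversality follows from a sign. The eigenfunction is never expanded.
\end{enumerate}

Flattening streamlines goes back to Dubreil-Jacotin \cite{DJ}; see also \cite{CS}. The relation between $v$ and the displacement is an instance of Alinhac's good unknown \cite{Al}, and a similar substitution is used for water waves with critical layers in \cite{EEW}. The step specific to this paper is to combine the two, with a cutoff and the angular projection, in \eqref{ansatz}.

\subsection{Notation and organization of the paper}
We fix $\alpha\in(0,1)$. For a function $v$ on $\PP$ we set
\[
\langle v\rangle(r)=\frac1{2\pi}\int_\T v(r,\theta)\dd\theta,\qquad \Pi v=v-\langle v\rangle .
\]
Functions of $r$ are also regarded as functions on $\PP$. Integrals in $r$ without limits are over $[r_1,r_2]$.

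Section \ref{s:formulation} derives the equation for $v$, and Section \ref{s:bifurcation} linearizes it. Section \ref{s:linear} contains the spectral analysis. In Section \ref{s:main} we state and prove the precise theorem, estimate the distance to the Taylor--Couette flow and prove smoothness.

\section{Formulation of the problem}\label{s:formulation}

\subsection{The profile function}
For $\kappa>0$, a \emph{$\kappa$-step} is a smooth non-increasing function $\varphi:\R\to[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, such that
\begin{equation}\label{step}
\int_{-1}^1\Big|\varphi'(z)+\frac12\Big|\dd z\le\kappa .
\end{equation}
Such functions exist for every $\kappa$: take for $-\varphi'$ a non-negative element of $C_c^\infty((-1,1))$ with integral one that is close to $1/2$ in $L^1$.

Fix $r_1<R_1<R_2<r_2$. Let $\e>0$ be so small that the intervals $I_j=[R_j-\e,R_j+\e]$, $j=1,2$, are disjoint and contained in $(r_1,r_2)$. Given a step $\varphi$, we define
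\begin{equation}\label{profile}
\varpi(r)=\e\,\varphi\Big(\frac{R_1-r}{\e}\Big)\,\varphi\Big(\frac{r-R_2}{\e}\Big).
\end{equation}
Thus $\varpi$ rises from $0$ to $\e$ across $I_1$ and returns to $0$ across $I_2$, and $\varpi'$ is supported in $I=I_1\cup I_2$.

Let $\bar\psi(r)$ solve $-\Delta\bar\psi=2A+\varpi$ with the boundary values in \eqref{euler}, and let $\Omega=-\bar\psi'/r$ be the angular velocity of this circular flow. In a frame rotating with angular velocity $\lambda$ its stream function is $\Psi_\lambda=\bar\psi+\lambda r^2/2$, and
\begin{equation}\label{base}
\Psi_\lambda'=r(\lambda-\Omega),\qquad -\Delta\Psi_\lambda=2A+\varpi-2\lambda .
\end{equation}
We call $\lambda$ \emph{admissible} if $\lambda\notin\Omega(I)$. In that case the function
\[
W_\lambda=\frac{\varpi'}{\lambda-\Omega}\quad\text{on }I,\qquad W_\lambda=0\quad\text{elsewhere},
\]
is smooth in $(\lambda,r)$.

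\subsection{The functional equation}
Fix an admissible $\lambda_\star$, to be chosen in Section \ref{s:linear}. Choose $\chi\in C_c^\infty((r_1,r_2))$ equal to $1$ on an open set $N\supset I$ and such that $\Omega\neq\lambda_\star$ on $\supp\chi$. For $\lambda$ near $\lambda_\star$ the function $\chi/\Psi_\lambda'$, extended by zero, is smooth in $(\lambda,r)$.

To a small $v\in C^{2,\alpha}(\PP)$ that vanishes on $\p\PP$ we associate
\begin{equation}\label{ansatz}
f=-\frac{\chi}{\Psi_\lambda'}\,\Pi v,\qquad
U=\Psi_\lambda+v-\chi\,\Pi v,\qquad
\Phi(r,\theta)=\big(r+f(r,\theta),\theta\big).
\end{equation}
Since $f$ is small in $C^1$ and vanishes near $\p\PP$, the map $\Phi$ is a $C^{2,\alpha}$ diffeomorphism of $\PP$, equal to the identity near $\p\PP$. Note that $U=\Psi_\lambda+\langle v\rangle$ is independent of $\theta$ on $N\times\T$.

By the chain rule, $(\Delta g)\circ\Phi=\Delta_f(g\circ\Phi)$ for every $g\in C^2(\PP)$, where
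\begin{equation}\label{pullback}
\Delta_f=D_r^2+\frac{1}{r+f}D_r+\frac{1}{(r+f)^2}D_\theta^2,\qquad
D_r=\frac{1}{1+\p_rf}\,\p_r,\qquad D_\theta=\p_\theta-(\p_\theta f)D_r .
\end{equation}
The functional we study is
\begin{equation}\label{functional}
F[\lambda,v]=\Delta_fU-\Delta\Psi_\lambda .
\end{equation}

\subsection{Recovering the solution of 2D Euler}

\begin{lemma}\label{lem:recover}
Suppose that $F[\lambda,v]=0$, and put
\[
\omega=(2A+\varpi)\circ\Phi^{-1},\qquad \Psi=U\circ\Phi^{-1},\qquad \psi=\Psi-\lambda r^2/2 .
\]
Then $(\omega,\psi)(r,\theta-\lambda t)$ solves \eqref{euler}.
\end{lemma}

\begin{proof}
The hypothesis says that $(\Delta\Psi)\circ\Phi=\Delta\Psi_\lambda$, so $-\Delta\psi=\omega$ by \eqref{base}. On $\p\PP$ we have $\Psi=U=\Psi_\lambda$, which gives the boundary conditions. For a rotating solution the transport equation reads $\p_\theta\Psi\,\p_r\omega-\p_r\Psi\,\p_\theta\omega=0$. The left-hand side is a Jacobian determinant, hence
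\[
(1+\p_rf)\,\big(\p_\theta\Psi\,\p_r\omega-\p_r\Psi\,\p_\theta\omega\big)\circ\Phi=\p_\theta U\,\varpi'=(1-\chi)\,\p_\theta v\,\varpi'=0 .\qedhere
\]
\end{proof}

\section{Bifurcation theory and Crandall--Rabinowitz}\label{s:bifurcation}

We use the theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CR} in the following form.

\begin{theorem}\label{thm:CR}
Let $X,Y$ be Banach spaces, and let $F$ be a $C^2$ map from a neighborhood of $(\lambda_\star,0)\in\R\times X$ into $Y$ with $F[\lambda,0]=0$. Write $\cL_\lambda=D_vF[\lambda,0]$ and assume that:
\begin{enumerate}
\item the kernel of $\cL_{\lambda_\star}$ is spanned by one vector $v_\star\neq0$;
\item the range of $\cL_{\lambda_\star}$ is closed and has codimension one;
\item $\p_\lambda\cL_\lambda v_\star|_{\lambda=\lambda_\star}$ does not belong to this range.
\end{enumerate}
Then there is a continuous curve $(\lambda^\sigma,v^\sigma)$, $|\sigma|<\sigma_0$, of zeros of $F$ such that $\lambda^\sigma=\lambda_\star+o(1)$ and $v^\sigma=\sigma v_\star+o(\sigma)$ in $X$ as $\sigma\to0$.
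\end{theorem}

Apart from this we only need standard facts, chiefly the Schauder theory \cite[Theorems 6.14 and 6.19]{GT}: for every integer $j\ge0$, the Laplacian is an isomorphism from $\{v\in C^{j+2,\alpha}(\PP):v|_{\p\PP}=0\}$ onto $C^{j,\alpha}(\PP)$.

\subsection{Functional setting and the differential at the origin}
Fix an integer $m\ge1$ and let
\[
Y=\{v\in C^{0,\alpha}(\PP): v\text{ is even and $2\pi/m$-periodic in }\theta\},\qquad
X=\{v\in Y\cap C^{2,\alpha}(\PP): v|_{\p\PP}=0\},
\]
with the norms of $C^{0,\alpha}$ and $C^{2,\alpha}$ respectively.

\begin{lemma}\label{lem:diff}
The functional \eqref{functional} is a $C^\infty$ map from a neighborhood of $(\lambda_\star,0)\in\R\times X$ into $Y$. It satisfies $F[\lambda,0]=0$ and
\begin{equation}\label{linear}
\cL_\lambda v=\Delta v+\frac{W_\lambda}{r}\,\Pi v .
\end{equation}
\end{lemma}

\begin{proof}
The functions $f,U\in C^{2,\alpha}$ depend smoothly on $(\lambda,v)$. By \eqref{pullback}, $\Delta_fU$ is a polynomial in $(r+f)^{-1}$, $(1+\p_rf)^{-1}$ and the derivatives of $f$ and $U$ of order at most two. Products and inverses are smooth operations in the Banach algebra $C^{0,\alpha}$, so $F$ is smooth. Formula \eqref{pullback} also shows that $F$ preserves evenness and periodicity in $\theta$. If $v=0$, then $f=0$ and $U=\Psi_\lambda$, so $F=0$.

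By \eqref{ansatz} and Taylor's formula for the smooth function $\Psi_\lambda$,
\[
U=\Psi_\lambda+\Psi_\lambda'f+v=\Psi_\lambda\circ\Phi+v+O(\|v\|_X^2)\qquad\text{in }C^{2,\alpha}.
\]
Now $\Delta_f(\Psi_\lambda\circ\Phi)=(\Delta\Psi_\lambda)\circ\Phi$, and $\Delta_f-\Delta=O(\|v\|_X)$ as an operator from $C^{2,\alpha}$ to $C^{0,\alpha}$. Using \eqref{base} we obtain, in $Y$,
\[
F[\lambda,v]=\Delta v-(\varpi\circ\Phi-\varpi)+O(\|v\|_X^2)=\Delta v-\varpi'f+O(\|v\|_X^2).
\]
Finally $-\varpi'f=r^{-1}W_\lambda\Pi v$, because $\chi=1$ on $I$.
\end{proof}

\section{Analysis of the linear operator}\label{s:linear}

In this section, $C$ and the constants in $O(\cdot)$ depend only on $A,B,r_1,r_2,R_1,R_2$ and $m$. In particular they do not depend on $\e$ or $\varphi$. We give $H=H_0^1((r_1,r_2))$ the Hilbert norm
\[
\|\eta\|_H^2=\int\Big(r\,\eta'^2+\frac{m^2}{r}\,\eta^2\Big)\dd r .
\]

\begin{proposition}\label{prop:eigen}
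There are $\e_0,\kappa_0>0$ such that, for every $0<\e<\e_0$ and every $\kappa_0$-step $\varphi$, there exist an admissible $\lambda_\star$ and a smooth $h\in H$ with $\|h\|_H=1$ that satisfy
\begin{gather}
-(rh')'+\frac{m^2}{r}h=W_{\lambda_\star}h,\qquad
\int W_{\lambda_\star}\eta^2\dd r\le\|\eta\|_H^2\quad\text{for all }\eta\in H,\label{eigen}\\
\int \p_\lambda W_\lambda\big|_{\lambda=\lambda_\star}\,h^2\dd r>0 .\label{sign}
\end{gather}
Moreover,
\begin{equation}\label{speed}
\lambda_\star=\lambda_0+\lambda_1\e+O(\e^2),\qquad \lambda_0=A+\frac{B}{R_2^2},
\end{equation}
where $\lambda_1=O(1)$ does not depend on $\e$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:eigen}}

\subsubsection{Choice of the constants}
Let $G$ be the Dirichlet Green function of $\eta\mapsto-(r\eta')'+m^2\eta/r$, that is,
\[
G(r,r')=G(r',r)=\frac{\sinh\big(m\log(r/r_1)\big)\,\sinh\big(m\log(r_2/r')\big)}{m\sinh\big(m\log(r_2/r_1)\big)}\qquad\text{for }r\le r' .
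\]
It is Lipschitz, and $\eta(r)=(\eta,G(\cdot,r))_H$ for $\eta\in H$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
\eta(r)^2\le G(r,r)\,\|\eta\|_H^2,\qquad\text{with equality for }\eta=G(\cdot,r).
\end{equation}
Put $g_m=G(R_2,R_2)>0$ and $b=2B/R_2^3\neq0$. For $\mu>|b|$ define
\[
J(\mu)=\int_{-1}^1\frac{-\varphi'(z)}{\mu-bz}\dd z,\qquad
J_0(\mu)=\frac12\int_{-1}^1\frac{\mathrm{d}z}{\mu-bz}=\frac1{2|b|}\log\frac{\mu+|b|}{\mu-|b|}.
\]
Since $J_0$ decreases from $+\infty$ to $0$, there are $|b|<\mu_-<\mu_+$ with $g_mJ_0(\mu_-)=3$ and $g_mJ_0(\mu_+)=1/3$. Set $\kappa_0=(\mu_--|b|)/(6g_m)$. For a $\kappa_0$-step, \eqref{step} gives $g_m|J-J_0|\le1/6$ on $[\mu_-,\mu_+]$. As $-\varphi'\ge0$ has integral one, we conclude that
\begin{equation}\label{J}
g_mJ(\mu_-)\ge2,\qquad g_mJ(\mu_+)\le\tfrac12,\qquad J'\le-(\mu_++|b|)^{-2}\quad\text{on }[\mu_-,\mu_+].
\end{equation}
Let $\mu_0\in(\mu_-,\mu_+)$ be the unique solution of $g_mJ(\mu_0)=1$.

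\subsubsection{The potential}
The angular velocity is determined by $(r^2\Omega)'=r(2A+\varpi)$ and $\int r\Omega\dd r=-\gamma$. Hence $\Omega=A+Br^{-2}+T\varpi$, where
\[
Tq(r)=\frac1{r^2}\Big(c_q+\int_{r_1}^r\rho\,q(\rho)\dd\rho\Big)
\]
and the constant $c_q$ is fixed by $\int r\,Tq\dd r=0$. We have $\|Tq\|_{L^\infty}\le C\|q\|_{L^1}$ and $\|\varpi-\e\mathbf 1_{[R_1,R_2]}\|_{L^1}\le4\e^2$. Therefore, uniformly in $r$,
\[
\Omega=A+Br^{-2}+\e w+O(\e^2),
\]
where $w=T\mathbf 1_{[R_1,R_2]}$ is a fixed Lipschitz function. We consider the frequencies
\[
\lambda(\mu)=\lambda_0+\e\big(w(R_2)-\mu\big),\qquad \mu\in[\mu_-,\mu_+].
\]
For $\lambda=\lambda(\mu)$ and $|z|\le1$,
\begin{equation}\label{gap}
\begin{aligned}
\Omega(R_1+\e z)-\lambda&=B(R_1^{-2}-R_2^{-2})+O(\e),\\
\Omega(R_2+\e z)-\lambda&=\e(\mu-bz)+O(\e^2).
\end{aligned}
\end{equation}
Since $B\ne0$ and $\mu-bz\ge\mu_--|b|>0$, these frequencies are admissible for small $\e$. Moreover $\int_{I_1}|\varpi'|\dd r=\e$ and $\varpi'(R_2+\e z)=\varphi'(z)\le0$, so \eqref{gap} gives
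\begin{equation}\label{mass}
\int_{I_1}|W_\lambda|\dd r\le C\e,\qquad W_\lambda\ge0\ \text{ on }I_2,\qquad \int_{I_2}W_\lambda\dd r=J(\mu)+O(\e)\le C .
\end{equation}

\subsubsection{The Rayleigh quotient}
Define
\[
\Lambda(\mu)=\sup_{\|\eta\|_H=1}\int W_{\lambda(\mu)}\,\eta^2\dd r .
\]
By \eqref{point}, $|\Lambda(\mu)-\Lambda(\mu')|\le C\|W_{\lambda(\mu)}-W_{\lambda(\mu')}\|_{L^1}$, so $\Lambda$ is continuous. Also by \eqref{point}, every $\eta$ of norm one satisfies $\eta^2\le C$ everywhere and $\eta^2\le g_m+C\e$ on $I_2$. The particular choice $\eta=G(\cdot,R_2)/\sqrt{g_m}$ has norm one and satisfies $\eta^2=g_m+O(\e)$ on $I_2$. Thus \eqref{mass} yields
\[
\Lambda(\mu)=g_mJ(\mu)+O(\e).
\]
For small $\e$, \eqref{J} and the intermediate value theorem provide $\mu_\star\in(\mu_-,\mu_+)$ with $\Lambda(\mu_\star)=1$. The bound on $J'$ gives $\mu_\star=\mu_0+O(\e)$. So $\lambda_\star=\lambda(\mu_\star)$ satisfies \eqref{speed} with $\lambda_1=w(R_2)-\mu_0$.

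The inequality in \eqref{eigen} holds because $\Lambda(\mu_\star)=1$. Since $H$ embeds compactly in $L^2$, a weak limit $h$ of a maximizing sequence satisfies $\int W_{\lambda_\star}h^2\dd r=1$ and $\|h\|_H\le1$. It follows that $\|h\|_H=1$ and that $h$ is a maximizer. Its Euler--Lagrange equation is the equation in \eqref{eigen}, whose coefficients are smooth, so $h$ is smooth.

\subsubsection{The sign}
On $I$ we have $\p_\lambda W_\lambda=W_\lambda/(\Omega-\lambda)$. Take $\lambda=\lambda_\star$. By \eqref{point} and \eqref{mass},
\[
\int_{I_1}|W_\lambda|h^2\dd r\le C\e,\qquad\text{and hence}\qquad \int_{I_2}W_\lambda h^2\dd r\ge1-C\e .
\]
By \eqref{gap}, $|\Omega-\lambda|\ge1/C$ on $I_1$ and $0<\Omega-\lambda\le C\e$ on $I_2$, where $W_\lambda\geq0$. Consequently, for small $\e$,
\[
\int\p_\lambda W_\lambda\,h^2\dd r\ge\frac{1-C\e}{C\e}-C\e>0 .
\]
This proves \eqref{sign} and completes the proof of Proposition \ref{prop:eigen}.\qed

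\subsection{Kernel, codimension of the image and transversality}

\begin{lemma}\label{lem:hyp}
Let $\lambda_\star$ and $h$ be as in Proposition \ref{prop:eigen}. Then hypotheses (1)--(3) of Theorem \ref{thm:CR} hold with $v_\star=h(r)\cos m\theta$.
\end{lemma}

\begin{proof}
(1) By \eqref{linear} and \eqref{eigen}, $\cL_{\lambda_\star}v_\star=0$. Conversely, let $v\in X$ lie in the kernel, with Fourier cosine coefficients $v_n(r)$, $n=0,m,2m,\dots$. They vanish at $r_1$ and $r_2$, and
\[
(rv_0')'=0,\qquad -(rv_n')'+\frac{n^2}{r}v_n=W_{\lambda_\star}v_n\quad\text{for }n\ge m .
\]
Hence $v_0=0$. For $n>m$, multiplying by $v_n$ and using \eqref{eigen} gives
\[
\|v_n\|_H^2+(n^2-m^2)\int\frac{v_n^2}{r}\dd r=\int W_{\lambda_\star}v_n^2\dd r\le\|v_n\|_H^2,
\]
so $v_n=0$. Finally, $v_m$ and $h$ solve the same linear second order ODE and vanish at $r_1$, so $v_m$ is a multiple of $h$.

(2) The map $\Delta:X\to Y$ is an isomorphism, since solutions of the Dirichlet problem inherit the symmetries of the data by uniqueness. The second term in \eqref{linear} is compact from $X$ to $Y$. So $\cL_{\lambda_\star}$ is Fredholm of index zero, and (2) follows from (1).

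(3) The operator \eqref{linear} is symmetric on $X$ for the inner product of $L^2(\PP,r\dd r\dd\theta)$. Its range at $\lambda_\star$ is therefore orthogonal to $v_\star$. On the other hand, at $\lambda=\lambda_\star$, \eqref{sign} gives
\[
\int_\PP v_\star\,(\p_\lambda\cL_\lambda v_\star)\,r\dd r\dd\theta=\pi\int\p_\lambda W_\lambda\,h^2\dd r>0 .\qedhere
\]
\end{proof}

\section{Main theorem}\label{s:main}

We can now describe the branches of solutions.

\begin{theorem}\label{thm:branch}
Let $r_1<R_1<R_2<r_2$ and $M>1$. There are $\e_0,\kappa_0>0$ such that the following holds for every $0<\e<\e_0$, every $\kappa_0$-step $\varphi$ and every integer $1\le m<M$. There is a continuous curve $(\lambda^\sigma,f^\sigma)\in\R\times C^{2,\alpha}(\PP)$, $|\sigma|<\sigma_0$, with these properties:
\begin{enumerate}
\item $f^\sigma$ vanishes near $\p\PP$, and it is even, $2\pi/m$-periodic and of mean zero in $\theta$.
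\item As $\sigma\to0$,
\[
f^\sigma=\sigma\,k(r)\cos m\theta+o(\sigma)\quad\text{in }C^{2,\alpha}(\PP),\qquad \lambda^\sigma=\lambda_\star+o(1),
\]
where $k$ is smooth, $\varpi'k\not\equiv0$, and $\lambda_\star$ has the expansion \eqref{speed}.
\item The relation
\begin{equation}\label{levels}
\omega^\sigma\big(r+f^\sigma(r,\theta),\theta\big)=2A+\varpi(r)
\end{equation}
defines $\omega^\sigma\in C^{2,\alpha}(\PP)$, and $\omega^\sigma(r,\theta-\lambda^\sigma t)$ solves \eqref{euler}. The relative stream function $\psi^\sigma+\lambda^\sigma r^2/2$ is constant on each curve $\theta\mapsto(r+f^\sigma(r,\theta),\theta)$ with $r\in I$.
\item $\p_\theta\omega^\sigma\not\equiv0$ for $\sigma\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take for $\e_0$ and $\kappa_0$ the smallest of the constants given by Proposition \ref{prop:eigen} for $1\le m<M$. By Lemmas \ref{lem:diff} and \ref{lem:hyp}, Theorem \ref{thm:CR} provides a curve $(\lambda^\sigma,v^\sigma)$ of zeros of $F$. Define $f^\sigma,U^\sigma,\Phi^\sigma$ by \eqref{ansatz}. We decrease $\sigma_0$ so that
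\begin{equation}\label{nostag}
\Psi_{\lambda^\sigma}'+\langle v^\sigma\rangle'\neq0\quad\text{on }\supp\chi,
\end{equation}
which is possible because this holds at $\sigma=0$.

Properties (1) and (2) follow from \eqref{ansatz}, with $k=-\chi h/\Psi_{\lambda_\star}'$. Indeed $\varpi'k=-W_{\lambda_\star}h/r$, which is not identically zero because $\int W_{\lambda_\star}h^2\dd r=1$. Property (3) is Lemma \ref{lem:recover}, together with the fact that $U^\sigma$ is independent of $\theta$ on $I\times\T$. Differentiating \eqref{levels} gives
\[
(\p_\theta\omega^\sigma)\circ\Phi^\sigma=-\frac{\varpi'\,\p_\theta f^\sigma}{1+\p_rf^\sigma}=\sigma m\,\varpi'k\sin m\theta+o(\sigma)
\]
uniformly on $\PP$. This proves (4) after a last reduction of $\sigma_0$.
\end{proof}

\begin{remark}
The functions $\varphi_\kappa$ of \cite{CL} are $\kappa_0$-steps for small $\kappa$, and with them \eqref{profile} is the profile used there. The last sentence of (3) is the functional equation of \cite{CL}, so the restrictions of $f^\sigma$ to $I\times\T$ form a branch as in \cite[Theorem 10.1]{CL}. That paper writes the rotation as $\theta+\lambda t$; with the orientation in \eqref{euler}, its functional equation corresponds to $\theta-\lambda t$. Its assumption that the Taylor--Couette velocities at $R_1$ and $R_2$ differ is not needed here. Because we work with $m$-fold symmetric functions, we also do not need its analysis of the modes that are not multiples of $m$.
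\end{remark}

\subsection{Distance to the Taylor--Couette flow}

\begin{theorem}\label{thm:distance}
In Theorem \ref{thm:branch}, fix $m$ and $\varphi$, and let $0\le s<3/2$ and $\delta>0$. If $\e$ is small enough, and then $|\sigma|$ is small enough, we have
\[
\|\omega^\sigma(\cdot,\cdot-\lambda^\sigma t)-2A\|_{H^s}\le\delta\qquad\text{for all }t .
\]
\end{theorem}

\begin{proof}
We may assume $s\ge1$. The functions $\varpi$ and $\omega^\sigma-2A$ vanish near $\p\PP$, so we extend them by zero and estimate their norms in $H^s(\R^2)$, which are invariant under rotations. We have $|\varpi|\le\e$, while $|\varpi'|\le C_\varphi$ and $|\varpi''|\le C_\varphi/\e$ are supported in a set of area $O(\e)$. Hence $\|\varpi\|_{H^1}\le C_\varphi\e^{1/2}$ and $\|\varpi\|_{H^2}\le C_\varphi\e^{-1/2}$. By interpolation,
\[
\|\varpi\|_{H^s}\le\|\varpi\|_{H^1}^{2-s}\,\|\varpi\|_{H^2}^{s-1}\le C_\varphi\,\e^{3/2-s},
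\]
which is at most $\delta/2$ for small $\e$. With $\e$ fixed, $\Phi^\sigma$ and its inverse tend to the identity in $C^2$ as $\sigma\to0$. So $\omega^\sigma-2A=\varpi\circ(\Phi^\sigma)^{-1}$ tends to $\varpi$ in $C^2(\PP)$, and therefore in $H^s$.
\end{proof}

\subsection{Full regularity of the solution}

\begin{theorem}\label{thm:smooth}
The functions $\omega^\sigma$ in Theorem \ref{thm:branch} belong to $C^\infty(\PP)$.
\end{theorem}

\begin{proof}
We drop $\sigma$ and use the notation of Lemma \ref{lem:recover}. Suppose that $f\in C^{j,\alpha}_{\rm loc}(N\times\T)$, which is true for $j=2$. Then $\omega$ is locally $C^{j,\alpha}$ on the open set $\Phi(N\times\T)$, and it is locally constant outside the compact subset $\Phi(I\times\T)$. Thus $\omega\in C^{j,\alpha}(\PP)$, and $\Psi\in C^{j+2,\alpha}(\PP)$ by Schauder theory.

On $N\times\T$ we have $\Psi\circ\Phi=c(r)$, where $c=\Psi_\lambda+\langle v\rangle$. Put $a=(\p_r\Psi)\circ\Phi$. Differentiation gives
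\[
a\,(1+\p_rf)=c',\qquad a\,\p_\theta f+(\p_\theta\Psi)\circ\Phi=0 .
\]
By \eqref{nostag}, $a$ does not vanish. Dividing the first identity by $a$ and averaging in $\theta$, we get $c'\langle1/a\rangle=1$, since $\langle f\rangle=0$. Therefore
\[
\p_rf=\frac{1}{a\,\langle1/a\rangle}-1,\qquad \p_\theta f=-\frac{(\p_\theta\Psi)\circ\Phi}{a}.
\]
Both right-hand sides belong to $C^{j,\alpha}_{\rm loc}(N\times\T)$, so $f\in C^{j+1,\alpha}_{\rm loc}(N\times\T)$. By induction, $\omega\in C^{j,\alpha}(\PP)$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
Since $B\neq0$, we can choose $R_2\in(r_1,r_2)$ with $\lambda_0=A+B/R_2^2\neq0$. Fix any $R_1\in(r_1,R_2)$, any $m\ge1$ and a $\kappa_0$-step $\varphi$. Take $\e$ small and then $\sigma\neq0$ small. By Theorems \ref{thm:branch} and \ref{thm:smooth}, $\omega^\sigma(r,\theta-\lambda^\sigma t)$ is a smooth non-radial solution with $|\lambda^\sigma-\lambda_0|\le\delta$. Theorem \ref{thm:distance} gives the bound in $H^s$.
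\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem{BM} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015), 195--300.

\bibitem{CCG} A. Castro, D. C\'ordoba and J. G\'omez-Serrano, \emph{Uniformly rotating smooth solutions for the incompressible 2D Euler equations}, Arch. Ration. Mech. Anal. 231 (2019), 719--785.

\bibitem{CL0} \'A. Castro and D. Lear, \emph{Traveling waves near Couette flow for the 2D Euler equation}, Comm. Math. Phys. 400 (2023), 2005--2079.

\bibitem{CL} \'A. Castro and D. Lear, \emph{Time periodic solutions for the 2D Euler equation near Taylor--Couette flow}, arXiv:2311.06885.

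\bibitem{CS} A. Constantin and W. Strauss, \emph{Exact steady periodic water waves with vorticity}, Comm. Pure Appl. Math. 57 (2004), 481--527.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DJ} M.-L. Dubreil-Jacotin, \emph{Sur la d\'etermination rigoureuse des ondes permanentes p\'eriodiques d'ampleur finie}, J. Math. Pures Appl. 13 (1934), 217--291.

\bibitem{EEW} M. Ehrnstr\"om, J. Escher and E. Wahl\'en, \emph{Steady water waves with multiple critical layers}, SIAM J. Math. Anal. 43 (2011), 1436--1456.

\bibitem{EFR} A. Enciso, A. J. Fern\'andez and D. Ruiz, \emph{Uniformly rotating Euler flows with compactly supported velocity}, arXiv:2511.12293.

\bibitem{GHS} C. Garc\'ia, T. Hmidi and J. Soler, \emph{Non uniform rotating vortices and periodic orbits for the two-dimensional Euler equations}, arXiv:1807.10017.

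\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{GLQ} D. Guo, X. Luo and G. Qin, \emph{Flexibility and rigidity for the Couette flow in the infinite channel}, arXiv:2605.19971.

\bibitem{LWZZ} Z. Lin, D. Wei, Z. Zhang and H. Zhu, \emph{The number of traveling wave families in a running water with Coriolis force}, arXiv:2009.05733.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Inviscid dynamical structures near Couette flow}, Arch. Ration. Mech. Anal. 200 (2011), 1075--1097.

\end{thebibliography}

\end{document}
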